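\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\jD}{\langle\ep D\rangle}
\newcommand{\gr}{\nabla^{\ep}}
\newcommand{\fa}{\mathrm{f}}
\newcommand{\so}{\mathrm{s}}
\newcommand{\tp}{\mathrm{t}}
\newcommand{\ini}{\mathrm{in}}
\newcommand{\Uapp}{U_{\rm app}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newtheorem{Theorem}{Theorem}[section]
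\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{On the rigid-lid and shallow-water approximations\\ for the two-fluid Euler equations with a free surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider two layers of immiscible ideal fluids, in two or three space dimensions, with a free upper surface and with tension on the interface only. We prove that solutions of the full Euler equations exist on a time interval which depends neither on the density contrast nor on the shallowness of the layers. The data may be large and may contain a barotropic component of order one. The main hypothesis is that, at each point, the parallel flow with the local depths and velocities is strictly Kelvin--Helmholtz stable. We justify the rigid-lid approximation for the Euler equations themselves, with an error which is uniform in the shallowness. We also fully justify the two-layer Saint-Venant system with a free surface, which was known only in the sense of consistency.
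\end{abstract}

\section{Introduction}

\subsection{Motivation}
The simplest picture of a stratified sea is a layer of light water lying on slightly heavier water. The interface carries large and slow waves, which hardly move the upper surface. Most models of these waves rest on two simplifications: the surface is replaced by a rigid lid, and the layers are taken to be shallow. Doubts about what a small density contrast allows one to neglect go back to Long~\cite{Long} and Benjamin~\cite{Benjamin}.

Duch\^ene~\cite{D14} showed that the first simplification is legitimate once the second has been made. For well-prepared data in one horizontal dimension, solutions of the free-surface Saint-Venant system approach those of its rigid-lid version as the density contrast vanishes. He later treated several layers, two horizontal dimensions and ill-prepared data~\cite{D16}. These results compare one model with another.

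Less is known about the Euler equations from which the models are derived. The two-fluid problem is ill-posed without interface tension~\cite{Ebin}. With tension it is locally well-posed~\cite{AM,CCS,SZ}, but these works do not control the lifespan in the limits at hand. Lannes~\cite{L13} obtained such a control under a rigid lid, and deduced the full justification of the rigid-lid Saint-Venant system. With a free surface, the Saint-Venant system~\cite{CC,CGK} is known to be consistent with the Euler equations~\cite{D10}, and the lack of a convergence theorem is pointed out in~\cite[Section~1.2]{D14}. To our knowledge this gap has remained, and so has the question of the rigid-lid limit for the two-fluid Euler equations. Related work concerns a single homogeneous fluid~\cite{MG}, smooth weak density variations with a one-layer limit~\cite{F25}, or linearized equations~\cite{F26}.

We settle both questions. Three difficulties have to be met at once. Surface waves become infinitely fast as the density contrast vanishes. The shear at the interface is of order one, so that the hydrostatic model does not see all the waves which may be unstable. Finally, the interface and the surface obey equations of different orders, since only the former carries tension.

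\subsection{Presentation of the models, and main results}
We use the scaling of~\cite{D14}. The horizontal variable is $x\in\RR^d$, $d\in\{1,2\}$, and $\nabla=\nabla_x$. The densities of the upper and lower fluids are $\rho_1=\gamma$ and $\rho_2=1$, and their depths at rest are $1$ and $1/\delta$. The shallowness parameter $\mu$ is the squared ratio of depth to wavelength, and $\sigma$ is the inverse Weber number of the interface. We fix $\delta,\sigma,\gamma_{\min}>0$, let
\[ 0<\mu\le1,\qquad \gamma_{\min}\le\gamma<1, \]
and set
\[ \ep=\sqrt\mu,\qquad g=\gamma+\delta,\qquad \vr=\sqrt{(1-\gamma)/g},\qquad H=1+\delta^{-1}. \]

\paragraph{The free-surface Euler system.}
The surface is $z=1+\eta_1$ and the interface is $z=\eta_2$, where $\eta=(\eta_1,\eta_2)=(\vr\zeta_1,\zeta_2)$. The depths are $h_1=1+\eta_1-\eta_2$ and $h_2=\delta^{-1}+\eta_2$. The flow has a potential $\Phi_i$ in each layer. With $w_i=\mu^{-1}\partial_z\Phi_i$ and $B_i=\partial_t\Phi_i+\frac12|\nabla\Phi_i|^2+\frac\mu2w_i^2$, the equations are
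\begin{equation}\label{Euler}
\left\{\begin{array}{ll}
\mu\Delta\Phi_i+\partial_z^2\Phi_i=0&\text{in layer }i,\\
w_2=0&\text{on the bottom},\\
\partial_t\eta_j=w_i-\nabla\eta_j\cdot\nabla\Phi_i&\text{on each free boundary $j$ of layer }i,\\
B_1+\vr^{-1}\zeta_1=0&\text{on the surface},\\
B_2-\gamma B_1+g\zeta_2=\sigma\mu\dv\dfrac{\nabla\zeta_2}{\sqrt{1+\mu|\nabla\zeta_2|^2}}&\text{on the interface}.
\end{array}\right.
\end{equation}
Superscripts $\tp$, $+$, $-$ denote traces on the surface, just above the interface, and just below it. The traces of $\nabla\Phi$ are written $u^\tp,u^\pm$, and $u=u^--u^+$ is the shear. System~\eqref{Euler} is an evolution equation for
\[ \bU=(\zeta_1,v_1,\zeta_2,v_2),\qquad v_1=\nabla(\gamma\Phi^\tp),\qquad v_2=\nabla(\Phi^--\gamma\Phi^+). \]
The barotropic part of the flow is measured by $\zeta_1$ and by $m=\Pi\int_{-1/\delta}^{1+\eta_1}\nabla\Phi\,dz$, where $\Pi$ is the orthogonal projector onto gradient fields ($\Pi=\Id$ if $d=1$).

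\paragraph{The rigid-lid Euler system.}
It is obtained by setting $\zeta_1=0$ and deleting the fourth line of~\eqref{Euler}. Its unknown is $W=(\zeta_2,v_2)$.

\paragraph{The Saint-Venant systems.}
With a free surface, the system reads
\begin{equation}\label{SV}
\left\{\begin{array}{ll}
\vr\,\partial_t\zeta_1+\dv(h_1u_1+h_2u_2)=0,&\quad\partial_tv_1+\gamma\vr^{-1}\nabla\zeta_1+\frac\gamma2\nabla|u_1|^2=0,\\[2pt]
\partial_t\zeta_2+\dv(h_2u_2)=0,&\quad\partial_tv_2+g\nabla\zeta_2+\frac12\nabla(|u_2|^2-\gamma|u_1|^2)=0,
\end{array}\right.
\end{equation}
where $v_1=\gamma u_1$ and $v_2=u_2-\gamma u_1$ are gradients. The rigid-lid version~\cite{BLS} is obtained by setting $\zeta_1=0$ and deleting the equation for $v_1$. For both systems the shear is $u=u_2-u_1$.

\paragraph{The stability criterion.}
For $k\ge0$ and $c\in\RR$, let
\begin{equation}\label{defD}
\cD=\begin{pmatrix}\gamma&0\\0&g+\sigma k^2-(1-c)^2|u|^2k\coth(h_2k)\end{pmatrix}
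-\frac{\gamma c^2|u|^2k}{\sinh(h_1k)}\begin{pmatrix}\vr^2\cosh(h_1k)&-\vr\\-\vr&\cosh(h_1k)\end{pmatrix}.
\end{equation}
The equation $\det\cD=0$ is the dispersion relation of the parallel flow with depths $h_1,h_2$ and shear $u$; see Section~\ref{S.sharp}. The Rayleigh--Taylor coefficient of the surface is $\mathfrak a=1+\mu\vr^2(\partial_t+u^\tp\cdot\nabla)w^\tp$. It is a function of $\bU$, the time derivative being computed from~\eqref{Euler}.

\begin{Definition}
Let $0<h_0\le\gamma_{\min}$. Condition {\rm(H)} holds if at every point $h_1,h_2,\mathfrak a\ge h_0$ and, in case $\mu<h_0$,
\begin{equation}\label{KH}
\text{for every $k\ge0$ there is $c\in[0,1]$ such that }\ \cD\ge h_0\Id .
\end{equation}
Under a rigid lid, condition {\rm(H$_R$)} holds if at every point $h_1,h_2\ge h_0$ and, in case $\mu<h_0$, Kelvin's criterion is satisfied:
\begin{equation}\label{Kelvin}
\max_c\cD_{22}=g+\sigma k^2-\frac{\gamma|u|^2k}{\tanh(h_1k)+\gamma\tanh(h_2k)}\ \ge\ h_0\qquad\text{for every }k\ge0 .
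\end{equation}
\end{Definition}

\paragraph{Main results.}
Below, $|\cdot|_s$ is the norm of $H^s(\RR^d)$, $s$ is any sufficiently large integer, and $s'\ge s$ depends only on $s$. The numbers $M,T_*,h_0$ are given. The positive constants $T,C,e_0$ depend on these and on $s,\delta,\sigma,\gamma_{\min}$, \emph{but not on $\mu$ or $\gamma$}. Initial data, and the given solutions of the simplified models, take values in $H^\infty$.

\begin{Theorem}[Uniform lifespan]\label{T.life}
Let $\bU^\ini$ satisfy {\rm(H)} and $|\bU^\ini|_{s'}\le M$. Then~\eqref{Euler} has a unique solution $\bU\in C([0,T];H^s)$ with this datum. It satisfies $|\bU(t)|_s\le C$, and {\rm(H)} with $h_0/4$. The same holds for the rigid-lid Euler system under {\rm(H$_R$)}.
\end{Theorem}

\begin{Theorem}[Rigid-lid approximation]\label{T.RL}
Let $W$ solve on $[0,T_*]$ either the rigid-lid Euler system, in which case $e=\vr$, or the rigid-lid Saint-Venant system, in which case $e=\vr+\mu$. Assume that $W(t)$ satisfies {\rm(H$_R$)} and $|W(t)|_{s'}\le M$ on $[0,T_*]$. Let $|\bU^\ini|_{s'}\le M$ and $(\zeta_2^\ini,v_2^\ini)=W(0)$.
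\begin{enumerate}
\item If $|\zeta_1^\ini|_{s'}+|m^\ini|_{s'}\le M\vr$ and $e\le e_0$, then the solution of~\eqref{Euler} exists on the whole of $[0,T_*]$, and there
\[ |\zeta_1|_s+|m|_s+|(\zeta_2,v_2)-W|_s\le Ce . \]
\item If $\bU^\ini$ satisfies {\rm(H)}, with no smallness of $\zeta_1^\ini$ or $m^\ini$, then on $[0,\min(T,T_*)]$
\[ |(\zeta_2,v_2)-W|_s\le C(e+\tau_d),\qquad \tau_1=\vr^{1/2},\quad\tau_2=\vr\,(1+|\log\vr|)^{1/2}. \]
\end{enumerate}
\end{Theorem}

\begin{Theorem}[Saint-Venant system with a free surface]\label{T.SV}
Let $\bU_{\rm SV}$ solve~\eqref{SV} on $[0,T_*]$, with $|\bU_{\rm SV}|_{s'}\le M$, $h_1,h_2\ge h_0$ and~\eqref{KH} throughout. Set
\[ e=\mu\Big(1+\vr^{-1}\sup_{[0,T_*]}\big|\Pi(h_1u_1+h_2u_2)\big|_{s'}\Big). \]
If $e\le e_0$, then the solution of~\eqref{Euler} with the same datum exists on $[0,T_*]$, and $|\bU-\bU_{\rm SV}|_s\le Ce$ there.
\end{Theorem}

\begin{Remark}
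For a fixed density ratio, the error in Theorem~\ref{T.SV} is $O(\mu)$. It is $O(\mu)$ uniformly in $\vr$ for the well-prepared solutions of~\cite{D14}, whose total flux is $O(\vr)$. In general, $\mu/\vr$ is the size of the dispersive correction to the fast waves. Theorem~\ref{T.RL} requires no relation between $\mu$ and $\vr$.
\end{Remark}

\begin{Remark}
We shall see that $\mathfrak a=1+O(\mu\vr)$, so that the condition on $\mathfrak a$ is automatic in both limits. Taking $c=0$ and using $k\coth(hk)\le1/h+hk^2/3$, one sees that~\eqref{KH} holds as soon as
\[ g-|u|^2/h_2\ge h_0\qquad\text{and}\qquad h_2|u|^2\le3\sigma . \]
The first inequality is the hyperbolicity condition used in~\cite{D14}. The criterion~\eqref{KH} itself is the threshold of linear stability of parallel flows (Proposition~\ref{P.sharp}). It is pointwise, whereas the criterion of~\cite{L13} involves the norm of a nonlocal operator. Our constants are not uniform as $\sigma\to0$, a limit in which~\eqref{KH} forces $u\to0$.
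\end{Remark}

\paragraph{Outline of the paper.}
Section~\ref{S.prelim} studies the elliptic problem for the potentials. Section~\ref{S.proof} contains the uniform estimates and the proofs of the theorems, except for the second item of Theorem~\ref{T.RL}. That item and the sharpness of~\eqref{KH} are treated in Section~\ref{S.further}. The iteration scheme is given in Appendix~\ref{S.app}.

\paragraph{Notations.}
The $L^2(\RR^d)$ product is $(\cdot,\cdot)$, and $\jD=(1-\mu\Delta)^{1/2}$. Constants in $\lesssim$, $\approx$ and $O(\cdot)$ never depend on $\mu$ or $\gamma$. The letter $r$ denotes a loss of derivatives which is independent of the regularity index and may grow from line to line. For pairs $V_\fa=(\theta,\varphi)$ attached to the surface and $V_\so=(\theta,\varphi)$ attached to the interface, we set
\[ \|V_\fa\|_n=|\jD^n\theta|_0+|\jD^{n-\frac12}\nabla\varphi|_0,\qquad \|V_\so\|_n=|\jD^{n+1}\theta|_0+|\jD^{n-\frac12}\nabla\varphi|_0, \]
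and $\|V\|_n=\|V_\fa\|_n+\|V_\so\|_n$. Potentials are always identified with their gradients. We write $\Op(a)=a(x,\ep D)$, and use the boundedness, composition and adjoint rules of semiclassical calculus, and G\aa rding's inequality for uniformly positive symbols~\cite{Zworski}. These involve finitely many derivatives of the symbols.

\section{Preliminary results}\label{S.prelim}

\subsection{Tame maps and operators}
We consider states $U$ whose depths exceed $\kappa=h_0/8$. A smooth map $f$ of the state is \emph{tame} if for each $l\ge0$ there is $r$ such that, for all $s$,
\[ |d^lf(U)(U_1,\dots,U_l)|_s\le C(s,l,|U|_r)\Big(|U|_{s+r}\prod_i|U_i|_r+\sum_i|U_i|_{s+r}\prod_{j\ne i}|U_j|_r\Big), \]
uniformly in $\mu,\gamma$. A tame coefficient may also contain a bounded smooth term independent of $x$. Sums, products, compositions and differentials of tame maps are tame~\cite{Hamilton}.

For a linear operator $T=T(U)$ we write $\partial_jT=[\partial_{x_j},T]$. We say that $T$ is \emph{of order $n$} if
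\[ \big\|\jD^{-n}\partial^\alpha T\big\|\le C(\alpha,|U|_r)\,\big(1+|U|_{|\alpha|+r}\big)\qquad\text{for all }\alpha . \]
The operator norm refers to $\|\cdot\|_0$ for pairs $V_\fa,V_\so$, and to $L^2$ for other functions. By Leibniz' rule, duality and interpolation, the same bounds hold after conjugation by any fixed power of $\jD$, with a larger $r$. By interpolation between the norms of $U$, orders add under composition. Multiplication by a tame coefficient has order $0$, and $\ep\partial_j$ has order $1$. We say that $T$ is \emph{of type $n$} if $T=T_0+\sum_jT_j\partial_j$ with $T_0,T_j$ of order $n$. In that case $\ep T$ has order $n+1$.

\subsection{The transmission problem}
Let $S=\RR^d\times((-1,0)\cup(0,1))$, with vertical variable $y$. Fix a smooth, odd, nondecreasing function $\beta$ which vanishes near $0$ and satisfies $\beta(1)=1$. We map $\{y>0\}$ onto layer $1$ and $\{y<0\}$ onto layer $2$ by
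\[ z=Z(x,y)=\zeta_2+\kappa y+(h_i-\kappa)\beta(y). \]
We work with $\Psi=\rho\Phi$ and with $\gr=(\nabla,\ep^{-1}\partial_y)$. Twice the kinetic energy is $a(\Psi,\Psi)$, where
\[ a(\Psi,\Theta)=\int_SP\gr\Psi\cdot\gr\Theta,\qquad P\binom X{X'}\cdot\binom X{X'}=\frac1\rho\Big(Z_y\Big|X-\frac{\ep X'\nabla Z}{Z_y}\Big|^2+\frac{|X'|^2}{Z_y}\Big). \]
The symmetric matrix $P$ is tame and uniformly positive. Since $Z_y=\kappa$ near $y=0$,
\begin{equation}\label{dP}
\partial_jP=\ep P'+P'',\qquad\text{with $P',P''$ tame and $P''=0$ near }y=0 .
\end{equation}
Let $J\Psi=(J_1\Psi,J_2\Psi)=(\Psi^\tp,\Psi^--\Psi^+)$. The liftings
\[ \ell_1\nabla\varphi=\gr\big(e^{-\ep|D|(1-y)}\varphi\big),\qquad\ell_2\nabla\varphi=\mathbf 1_{y<0}\gr\big(e^{\ep|D|y}\varphi\big) \]
have jumps $(\varphi,0)$ and $(0,\varphi)$, and are of order $-1/2$. The fundamental theorem of calculus in $y$, applied to $|\widehat{\nabla\Psi}|^2$, gives the trace inequality
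\begin{equation}\label{trace}
|\jD^{-1/2}\nabla\Psi(\cdot,y)|_0\lesssim\|\gr\Psi\|_{L^2(\RR^d\times I)},\qquad y\in\bar I,
\end{equation}
for any fixed interval $I$ within a layer. Thus $\tr:\gr\Psi\mapsto\nabla\Psi^-$ has order $1/2$. We extend $\ell_j$ and $\tr$ by zero on the orthogonal complement of gradients.

Given a tame field $u$, define $\Psi_\fa[\varphi]$ and $\Psi_\so[\theta,\varphi]$ by
\begin{equation}\label{ell}
\begin{array}{lll}
J\Psi_\fa=(\varphi,0),&\quad a(\Psi_\fa,\Theta)=0&\quad\text{whenever }J\Theta=0,\\[2pt]
J_2\Psi_\so=\varphi,&\quad a(\Psi_\so,\Theta)+(\theta,u\cdot\nabla\Theta^-)=0&\quad\text{whenever }J_2\Theta=0 .
\end{array}
\end{equation}
So $\Psi_\fa$ has no jump at the interface, and $\Psi_\so$ has no flux through the surface.

\begin{Lemma}\label{L.ell}
The maps $V_\fa\mapsto\gr\Psi_\fa$ and $V_\so\mapsto\gr\Psi_\so$ have order $0$. Let $\omega\in C^\infty([-1,1])$. If $\omega$ vanishes near $y=1$, then $V_\fa\mapsto\omega\gr\Psi_\fa$ has any negative order. If $\omega$ vanishes near $y=0$, so has $V_\so\mapsto\omega\gr\Psi_\so$.
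\end{Lemma}
\begin{proof}
The gradients of the test functions in~\eqref{ell} form two closed subspaces $\mathcal V_\fa,\mathcal V_\so$ of $L^2(S)$. They are invariant under horizontal translations and independent of the state. For either of them, define $\cR Y\in\mathcal V$ by $P\cR Y-Y\perp\mathcal V$. By the Lax--Milgram lemma $\cR$ is bounded, and
\begin{equation}\label{dR}
\partial\cR=-\cR(\partial P)\cR
\end{equation}
for derivatives with respect to $x$, to the state or to $\gamma$. Hence $\cR$ has order $0$. The first claim follows from
\[ \gr\Psi_\fa=(\Id-\cR_\fa P)\ell_1\nabla\varphi,\qquad\gr\Psi_\so=(\Id-\cR_\so P)\ell_2\nabla\varphi-\cR_\so\tr^*(u\theta). \]
For the second claim, let $Y=\gr\Psi$, and let $\mathbf e_1,\dots,\mathbf e_d,\mathbf e$ be the canonical basis. The function $\ep\omega\partial_j\Psi$ belongs to the test space, and so does $\ep\omega\partial_j\Theta$ for any smooth test function $\Theta$. Inserting the latter in~\eqref{ell} and integrating by parts in $x$ gives
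\[ \ep\partial_j(\omega Y)=\cR\big(\omega'Y_jP\mathbf e+\omega'(PY\cdot\mathbf e)\mathbf e_j-\ep\omega(\partial_jP)Y\big)-\omega'Y_j\mathbf e . \]
If $\omega Y$ has order $-n$ for all admissible $\omega$, it therefore has order $-n-1$.
\end{proof}

Write $v_2=\nabla\psi_2$. The potential of the flow with state $\bU$ is
\begin{equation}\label{split}
\Psi=\Psi_\so[0,\psi_2]+\Psi_\fa[\psi],\qquad\nabla\psi=v:=v_1-p,\qquad p=p(\eta,v_2):=\nabla\Psi_\so[0,\psi_2]^\tp .
\end{equation}
This does not involve $u$, which from now on is the shear of that flow.

\begin{Lemma}\label{L.vel}
\begin{enumerate}
\item The fields $\nabla\Phi_i$ and $w_i$ are tame functions of $(\eta,v_1,v_2)$, with tame derivatives in $\gamma$. With $u_1=v_1/\gamma$ and $u_2=v_1+v_2$, the map $\mu^{-1}(\nabla\Phi_i-u_i)$ is tame, and linear in $(v_1,v_2)$.
\item Both $u$ and $w^--\gamma w^+$ have the form $f_0(\zeta_2,v_2)+\vr^2f_1(\bU)$, with $f_0,f_1$ tame.
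\item One has $\partial_t\eta_1=-\dv m$ and $m=\cG v$, where $\cG\nabla\varphi:=\ell_1^*P\gr\Psi_\fa[\varphi]$. Moreover
\[ \cG=\cG_0+\vr\,\cG_1,\qquad\cG_0=\frac{\tanh(\ep H|D|)}{\ep|D|},\qquad\cG_1\text{ of order }-1 . \]
\end{enumerate}
\end{Lemma}
\begin{proof}
1. Horizontal derivatives and differentials of $\gr\Psi$ are estimated by~\eqref{dR}. The Laplace equation and the identity $\partial_y\nabla\Psi=\ep\nabla(\ep^{-1}\partial_y\Psi)$ express $\partial_y\gr\Psi$ through $\gr\Psi$ and $\ep\nabla\gr\Psi$. This gives vertical regularity in each layer, so $\nabla\Phi$ is tame. Next, $\partial_zw=-\Delta\Phi$, $w$ vanishes on the bottom, and $w^--w^+=u\cdot\nabla\zeta_2$. Hence $w$ is tame. The expansion follows from $\partial_z\nabla\Phi=\mu\nabla w$ and
\[ v_1=\gamma(u^\tp+\mu w^\tp\nabla\eta_1),\qquad v_2=u^--\gamma u^++\mu(w^--\gamma w^+)\nabla\zeta_2 . \]

2. The last identity can be written $(\Id+\mu\nabla\zeta_2\otimes\nabla\zeta_2)u=v_2-(1-\gamma)(u^++\mu w^+\nabla\zeta_2)$. Also $w^--\gamma w^+=u\cdot\nabla\zeta_2+(1-\gamma)w^+$, and $1-\gamma=g\vr^2$.

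3. The first identity is conservation of volume. If $J_2\Theta=0$, Green's formula gives $(\partial_t\eta_1,\Theta^\tp)=a(\Psi,\Theta)=a(\Psi_\fa,\Theta)$, whence $m=\cG v$. When $(\eta_1,\gamma)=(0,1)$, the function $\Psi_\fa$ is harmonic across the interface in a flat strip, so that $\cG=\cG_0$ for every $\zeta_2$. The matrix $P$ differs from its value at $(\eta_1,\gamma)=(0,1)$ by $\vr$ times a tame matrix. We conclude by~\eqref{dR}.
\end{proof}

\section{Proof of the main results}\label{S.proof}
We take as unknown $U=(\zeta_1,v,\zeta_2,v_2)$, with $v$ defined in~\eqref{split}, and keep the notation $W=(\zeta_2,v_2)$. The change of variables $\bU\mapsto U$ and its inverse are tame. The variable $v$ plays the part of the momentum in~\cite{D14}: with it, the singular terms have constant coefficients.

Indeed, let $N=\frac12|\nabla\Phi|^2-\frac\mu2w^2+\mu w\nabla\Phi\cdot\nabla\eta_j$ on the free boundary $j$. System~\eqref{Euler} is equivalent to
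\begin{equation}\label{Euler2}
\left\{\begin{array}{l}
\partial_t\zeta_1+\vr^{-1}\dv\cG v=0,\qquad\qquad\partial_tv+\gamma\vr^{-1}\nabla\zeta_1+\gamma\nabla N^\tp+dp[\partial_t\eta,\partial_tv_2]=0,\\[3pt]
\partial_t\zeta_2=w^--u^-\cdot\nabla\zeta_2,\qquad\partial_tv_2+\nabla\Big(g\zeta_2+N^--\gamma N^+-\sigma\mu\dv\frac{\nabla\zeta_2}{\sqrt{1+\mu|\nabla\zeta_2|^2}}\Big)=0 .
\end{array}\right.
\end{equation}
In the second equation, we replace $\partial_t\eta$ and $\partial_tv_2$ by the tame expressions given by the other three. By Lemma~\ref{L.vel}, the system takes the form
\begin{equation}\label{FS}
\Res U:=\partial_tU+\vr^{-1}LU+F(U)=0,\qquad LU=(\dv\cG_0v,\nabla\zeta_1,0,0),
\end{equation}
where $F=(\dv\cG_1v,F_v,F_\so)$ is tame. The rigid-lid Euler system is
\begin{equation}\label{RL}
\partial_tW+F_\so(0,0,W)=0 .
\end{equation}
For a curve $U$ on $[0,T]$ we set
\[ \cN_s(U)=\sup_{[0,T]}\big(|U|_s+|\partial_tU+\vr^{-1}LU|_s\big). \]
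Along a curve, tame bounds are understood with $\cN_s(U)$ in place of $|U|_s$. A map is \emph{slow} if it has the form $f_0(W)+\vr f_1(U)$ with $f_0,f_1$ tame. The time derivative of a slow map is tame, and that of a tame map is $\vr^{-1}$ times a tame quantity. In particular $\mathfrak a=1+\mu\vr\,\mathfrak a_1(U)$ with $\mathfrak a_1$ tame. Therefore
\begin{equation}\label{slow}
h_1,\quad h_2,\quad P,\quad u,\quad w^--\gamma w^+,\quad\mathfrak a\qquad\text{are slow}.
\end{equation}
The velocities $u^\tp,u^\pm$ are not slow. All the theorems come from the next statement.

\begin{Proposition}\label{P.main}
For every $s$ there is $s'$ such that, given $M,T_*,h_0$, there are $C,e_0>0$ with the following properties for all $T\le T_*$.
\begin{enumerate}
\item Let $U_1$ satisfy {\rm(H)} on $[0,T]$, and let $\cN_{s'}(U_1),\cN_{s'}(U_2)\le M$. Then
\[ \sup|U_1-U_2|_s\le C\big(|U_1(0)-U_2(0)|_{s'}+\sup|\Res U_1|_{s'}+\sup|\Res U_2|_{s'}\big). \]
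\item Let $\Uapp\in C^1([0,T];H^\infty)$ satisfy {\rm(H)} and $\cN_{s'}(\Uapp)\le M$. Let $U^\ini\in H^\infty$ and
\[ e:=|\Uapp(0)-U^\ini|_{s'}+\sup|\Res\Uapp|_{s'}\le e_0 . \]
Then~\eqref{FS} has a solution on $[0,T]$ with datum $U^\ini$. It satisfies {\rm(H)} with $h_0/2$, $\cN_s(U)\le M+1$, and $\sup|U-\Uapp|_s\le Ce$.
\end{enumerate}
The same holds for~\eqref{RL}, with $L=0$ and {\rm(H$_R$)}.
\end{Proposition}

\noindent{\bf Strategy and discussion.}
As in~\cite{L05,AL}, Proposition~\ref{P.main} is reduced by a Nash--Moser scheme to estimates for the linearized system, written in Alinhac's good unknowns. Our symmetrizer is the energy minus a momentum, in the spirit of Ripa's stability conditions~\cite{Ripa}. The velocity which multiplies the momentum depends here on position and on frequency, and this is what allows us to reach~\eqref{KH}. We keep the potential as an auxiliary unknown, as in Luke's principle~\cite{Luke}. The energy is then an explicit quadratic form whose coefficients are all slow.

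Horizontal derivatives commute with $L$, but lose half a derivative at the interface. The usual remedy for capillary waves is to use time derivatives or an operator adapted to the principal part~\cite{MZ,RT,L13}. Time derivatives would cost a factor $\vr^{-1}$. We show that the loss carries a factor $\ep$. Because of this factor, it is enough to estimate the high frequencies of the interface separately, with the surface as a source term. For this we commute with powers of a rigid-lid generator.

\subsection{Construction of the approximate solutions}
On bounded sets, (H) and (H$_R$) are stable under small perturbations, up to halving $h_0$. This is because $c=0$ is admissible for all $k\ge k_0(M)$, and $\cD$ is uniformly continuous for $k\le k_0$. For the same reason, and since $\cD=\diag(\gamma,\cD_{22})+O(\vr)$ for $k\le k_0$, condition~\eqref{Kelvin} implies~\eqref{KH} with $h_0/2$ when $\vr$ is small.

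In the next lemma, the bounds hold in any prescribed Sobolev norm when $s'$ is large enough.

\begin{Lemma}\label{L.app}
In each of the following cases there is a curve $\Uapp$ which is bounded for $\cN$, satisfies {\rm(H)} with $h_0/4$, and has initial error and residual $O(e)$:
\begin{enumerate}
\item the setting of Theorem~\ref{T.life}, on $[0,T]$ with $e=T$ small; here {\rm(H)} holds with $h_0/2$;
\item the setting of Theorem~\ref{T.SV};
\item the setting of the first item of Theorem~\ref{T.RL}.
\end{enumerate}
Moreover, a bounded solution of the rigid-lid Saint-Venant system solves~\eqref{RL} up to $O(\mu)$.
\end{Lemma}
\begin{proof}
1. The group $e^{-tL/\vr}$ preserves $|\zeta_1|_s^2+|\cG_0^{1/2}v|_s^2$, so it is uniformly bounded from $H^{s+1}$ to $H^s$. Take
\[ U_0=e^{-tL/\vr}U^\ini,\qquad\Uapp=U_0-\int_0^te^{-(t-t')L/\vr}F(U_0)\,dt' . \]
The residual is $F(\Uapp)-F(U_0)=O(T)$. By~\eqref{slow}, the quantities in (H) change by $O(T)$.

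2. Let $\bar h=h_1/\gamma+h_2$. Apply the first item of Lemma~\ref{L.vel} to the two terms of~\eqref{split}. We find
\[ \cG v=\Pi(\bar hv)+\mu f(\eta)v,\qquad\Pi(\bar hp+h_2v_2)=\mu\tilde f(\eta,v_2), \]
with tame remainders. The operator $\Pi\bar h$ has an inverse of order $0$ on gradients, by the argument used for $\cR$. Hence $p-p^0$ is $\mu$ times a tame function of $(\eta,v_2)$, where $\Pi(\bar hp^0+h_2v_2)=0$.

Let $\Uapp=(\zeta_1,v_1-p^0,\zeta_2,v_2)$ be built from $\bU_{\rm SV}$. Its second component $v$ satisfies $\Pi(\bar hv)=\Pi(h_1u_1+h_2u_2)$. Compare~\eqref{SV} with~\eqref{Euler2}. The first equation has residual $\vr^{-1}\mu\dv(f(\eta)v)=O(e)$, and the other three have residual $O(\mu)$. The initial error, $u-(u_2-u_1)$ and $\mathfrak a-1$ are $O(\mu)$. The same expansions with $\zeta_1=v=0$ give the last statement of the lemma.

3. We first show that
\begin{equation}\label{lid}
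F_v(0,0,W)=\nabla\pi(W)+O(\vr^2),\qquad\pi\text{ tame}.
\end{equation}
Consider the rigid-lid Euler flow with state $W$, time derivatives being given by~\eqref{RL}, and its dynamic pressure $\mathfrak p=-\rho B$. By~\eqref{Euler2}, $F_v(0,0,W)=-\nabla\mathfrak p^\tp$. The horizontal momentum equation, integrated over the depth, reads
\[ \partial_t\!\int\rho\nabla\Phi\,dz+\dv\!\int\rho\nabla\Phi\otimes\nabla\Phi\,dz+H\nabla\mathfrak p^\tp+\nabla\!\int(\mathfrak p-\mathfrak p^\tp)\,dz=(\mathfrak p^--\mathfrak p^+)\nabla\zeta_2 . \]
The function $\mathfrak p-\mathfrak p^\tp$ is tame, by the vertical momentum equation and the last line of~\eqref{Euler}. With $q=(1+\mu|\nabla\zeta_2|^2)^{1/2}$, the right-hand side equals
\[ \nabla\big(\tfrac g2\zeta_2^2+\sigma(q-1)\big)-\sigma\mu\dv\big(q^{-1}\nabla\zeta_2\otimes\nabla\zeta_2\big). \]
Finally $\Pi\int\nabla\Phi\,dz=0$ under the lid, so the projection of the first term is $O(1-\gamma)$. Applying $\Pi$ gives~\eqref{lid}.

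We take $\Uapp=(-\vr\pi(W),0,W)$. In the second equation of~\eqref{FS}, the singular term cancels $\nabla\pi$. All remaining terms are $O(e)$. The initial error is $O(\vr)$, because $v^\ini=\cG_0^{-1}(m^\ini-\vr\,\cG_1v^\ini)$. Condition (H) follows from the remarks preceding the lemma.
\end{proof}

\subsection{Properties of the linearized system and its symmetrizer}
Let $\dot U$ be a variation of the state. Denote by $\vartheta=(\vr\theta_1,\theta_2)$ the variation of $\eta$. From now on, $\Psi$ denotes the variation of $\rho\Phi$ at a fixed point of physical space, and $\varphi=J\Psi$. Thus
\[ \theta_j=\dot\zeta_j,\qquad\nabla\varphi_1=\dot v+dp[\vartheta,\dot v_2]-\mu\gamma\nabla(w^\tp\vartheta_1),\qquad\nabla\varphi_2=\dot v_2-\mu\nabla\big((w^--\gamma w^+)\theta_2\big). \]
We write $V=(\theta_1,\varphi_1,\theta_2,\varphi_2)=\Gamma(U)\dot U$. The map $\Gamma$ is triangular, and it is tame together with its inverse.

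We now vary~\eqref{Euler}. Consider one side of the free boundary $j$, with horizontal velocity $u^*\in\{u^\tp,u^+,u^-\}$. By the Laplace equation, the varied kinematic condition says that the normal flux of $\Psi/\rho$ equals $\partial_t\vartheta_j+\dv(u^*\vartheta_j)$. The material derivative is tangent to the boundary, so the variation of the trace of $\rho B$ is
\[ (\partial_t+u^*\cdot\nabla)\Psi^*+\mu\rho\,\vartheta_j(\partial_t+u^*\cdot\nabla)w^* . \]
With Green's formula, the linearized system is therefore
\begin{equation}\label{lin}
\left\{\begin{array}{l}
a(\Psi,\Theta)+(\vartheta,b\Theta)=(\partial_t\vartheta,J\Theta)\quad\text{for all }\Theta,\qquad J\Psi=\varphi,\\[2pt]
\partial_t\varphi+b\Psi+A\vartheta+(0,\mu\mathfrak b\theta_2)=0 .
\end{array}\right.
\end{equation}
Here
\begin{gather*}
b\Theta=\big(u^\tp\cdot\nabla\Theta^\tp,\ u^-\cdot\nabla\Theta^--u^+\cdot\nabla\Theta^+\big),\qquad A=\diag(\gamma\vr^{-2}\mathfrak a,\,K),\\
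K\theta=g\theta-\sigma\mu\dv\Big(\frac{\nabla\theta}q-\mu\frac{(\nabla\zeta_2\cdot\nabla\theta)\nabla\zeta_2}{q^3}\Big),\qquad\mathfrak b=(\partial_t+u^-\cdot\nabla)w^--\gamma(\partial_t+u^+\cdot\nabla)w^+,
\end{gather*}
and $q=(1+\mu|\nabla\zeta_2|^2)^{1/2}$. As for $\mathfrak a$, the time derivatives in $\mathfrak b$ are computed from the equations. By~\eqref{slow}, $\mathfrak b$ is tame. Testing with $J\Theta=0$ shows that
\begin{equation}\label{split2}
\Psi=\Psi_\so[\theta_2,\varphi_2]+\Psi_\fa[\varphi_0],\qquad\varphi_0:=\varphi_1-\Psi_\so[\theta_2,\varphi_2]^\tp .
\end{equation}
Hence~\eqref{lin} has the form $\partial_tV+\cM(U)V=0$.

The computation uses~\eqref{Euler} at one instant only. It is thus an identity between $\cM$, $\Gamma$ and the vector field $X(U)=-\vr^{-1}LU-F(U)$, valid at every state: $\cM\Gamma=-\Gamma\,dX-d\Gamma[X]$. Along an arbitrary curve, it follows that
\begin{equation}\label{conj}
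(\partial_t+\cM)(\Gamma\dot U)=\Gamma\,d\!\Res(U)\dot U+d\Gamma[\Res U]\,\dot U .
\end{equation}

We also need the system obtained from~\eqref{lin} by setting $\theta_1=0$ and deleting the equation for $\varphi_1$ and the term in $\mathfrak b$. For $V_\so=(\theta,\varphi)$ it reads $(\mathbb D+\cA)V_\so=0$, where $\mathbb D=\partial_t+\mathcal L$ and
\begin{equation}\label{defA}
\mathcal LV_\so=\big(\dv(u^+\theta),\ u^+\cdot\nabla\varphi\big),\qquad\cA V_\so=\big(\dv(u\theta+\ell_2^*P\gr\Psi_\so),\ u\cdot\nabla\Psi_\so^-+K\theta\big).
\end{equation}
The first component of $\cA$ is characterized by
\begin{equation}\label{weakA}
a(\Psi_\so,\Theta)+(\theta,u\cdot\nabla\Theta^-)=-\big((\cA V_\so)_1,J_2\Theta\big)\qquad\text{for all }\Theta .
\end{equation}

Until the end of Section~\ref{S.high}, $U$ is a curve which satisfies (H) and $\cN_{s_0}(U)\le M$, where $s_0$ is a large fixed integer.

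\begin{Lemma}\label{L.energy}
There is a quadratic form $\cE(t,V)\approx\|V\|_0^2$ such that smooth solutions of $(\partial_t+\cM)V=f$ satisfy
\[ \frac d{dt}\cE\lesssim\cE+\cE^{1/2}\|f\|_0 . \]
There is a form $\cE_\so(t,V_\so)\approx\|V_\so\|_0^2$ with the same property for $(\mathbb D+\cA)V_\so=f$.
\end{Lemma}
\begin{proof}
We first assume that $\ep\le\ep_0$, with $\ep_0=\ep_0(M,h_0)$ small, so that~\eqref{KH} holds.
\medskip

\noindent{\em Definition of the energy.}
The matrix $\cD$ is concave in $c$, and $c=0$ is admissible for large $k$. Glue locally constant values of $c$ by a partition of unity on the compact set of relevant values of $(\gamma,h_1,h_2,u,k^2)$. We obtain a smooth function $c$ of these variables, vanishing for large $k$, for which $\cD\ge\frac{h_0}2\Id$. Then also $\cD\gtrsim\diag(1,1+k^2)$. Put $k=|\xi|$, and let $\chi$ be the vector of operators whose adjoint is $\Op(cu)$.

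Let $\mathbf c=u^+$ for $y<0$ and $\mathbf c=(1-y)u^++yu^\tp$ for $y>0$. By Lemma~\ref{L.vel}, $\partial_y\mathbf c=O(\mu)$. Set $\cZ=(\mathbf c+\chi)\cdot\nabla$. This operator acts on $S$ and on both free boundaries, and it commutes with $J$. Let $\tilde b=b-J\cZ$, that is,
\[ \tilde b\Theta=\big(-\chi\cdot\nabla\Theta^\tp,\ (u-\chi)\cdot\nabla\Theta^-+\chi\cdot\nabla\Theta^+\big). \]
We define
\[ \cE=a(\Psi,\Psi)+2(\vartheta,\tilde b\Psi)+(\vartheta,A\vartheta). \]
By~\eqref{slow}, all its coefficients are slow. By Lemma~\ref{L.ell} and~\eqref{trace}, $\cE\lesssim\|V\|_0^2$. At the surface, this uses that $c$ has compact support in $\xi$.
\medskip

\noindent{\em Coercivity.}
Let $\mathbf f(x,y)$ be a horizontal vector field with boundary values
\[ \mathbf f^\tp=-\Op(cu)\vartheta_1,\qquad\mathbf f^+=-\Op(cu)\theta_2,\qquad\mathbf f^-=\Op((1-c)u)\theta_2,\qquad\mathbf f|_{y=-1}=0 . \]
Then
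\[ (\vartheta,\tilde b\Psi)=\int_S\partial_y(\mathbf f\cdot\nabla\Psi)=\int_S\partial_y\mathbf f\cdot\nabla\Psi-(\ep\dv\mathbf f)\,\ep^{-1}\partial_y\Psi . \]
Since $P=\rho^{-1}\diag(Z_y\Id,Z_y^{-1})+O(\ep)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
|(\vartheta,\tilde b\Psi)|^2\le(1+C\ep)\,a(\Psi,\Psi)\,I,\qquad I=\int_S\rho\big(Z_y^{-1}|\partial_y\mathbf f|^2+Z_y|\ep\dv\mathbf f|^2\big).
\end{equation}
We choose $\mathbf f=\Op(\mathsf f)(\theta_1,\theta_2)$. For fixed $(x,\xi)$, the symbol $\mathsf f$ is the solution of $\partial_z^2\mathsf f=k^2\mathsf f$ in each layer with the above boundary symbols, evaluated at $z=Z(x,y)$. It is a combination of quotients of hyperbolic sines, hence even in $k$ and smooth in $\xi$. Uniformly in $y$, it has order $0$ and $\partial_y\mathsf f$ has order $1$. The column acting on $\theta_1$ has compact support in $\xi$. In a layer of depth $h$, a solution with boundary values $\mathsf f_a,\mathsf f_b$ satisfies
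\[ \int\big(|\partial_z\mathsf f|^2+k^2|\mathsf f|^2\big)dz=\frac k{\sinh(hk)}\Big(\cosh(hk)\big(|\mathsf f_a|^2+|\mathsf f_b|^2\big)-2\,\mathsf f_a\cdot\mathsf f_b\Big). \]
Moreover $|\xi\cdot\mathsf f|\le k|\mathsf f|$, $\mathfrak a=1+O(\mu)$ and $q=1+O(\mu)$. Comparing with~\eqref{defD}, we see that the principal symbol of the form $(\vartheta,A\vartheta)-I$ in $(\theta_1,\theta_2)$ is at least $\cD$. By G\aa rding's inequality, for $\ep_0$ and $\nu>0$ small,
\[ (\vartheta,A\vartheta)-(1+\nu)I\gtrsim|\theta_1|_0^2+|\jD\theta_2|_0^2 . \]
By~\eqref{CS}, $\cE$ exceeds the left-hand side by at least $\big(1-\frac{1+C\ep}{1+\nu}\big)a(\Psi,\Psi)$. With~\eqref{trace}, this gives $\cE\gtrsim\|V\|_0^2$.
\medskip

\noindent{\em Time derivative.}
The form $\cE$ is bounded, and $\|(0,\mu\mathfrak b\theta_2)\|_0\lesssim\|V\|_0$. So $f$ and $\mathfrak b$ contribute admissible terms, and we drop them. With $D_t=\partial_t+\cZ$ and $D_t^\dagger=\partial_t-\cZ^*$, system~\eqref{lin} becomes
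\[ a(\Psi,\Theta)+(\vartheta,\tilde b\Theta)=(D_t^\dagger\vartheta,J\Theta),\qquad JD_t\Psi=-\tilde b\Psi-A\vartheta . \]
Choosing $\Theta=D_t\Psi$ yields
\begin{equation}\label{ident}
a(\Psi,D_t\Psi)+\big\{(\vartheta,\tilde bD_t\Psi)+(D_t^\dagger\vartheta,\tilde b\Psi)\big\}+(D_t^\dagger\vartheta,A\vartheta)=0 .
\end{equation}
The operator $\ep\cZ$ has the scalar and purely imaginary principal symbol $i(\mathbf c+cu)\cdot\xi$. Hence $\cZ+\cZ^*$ has order $0$, and the commutator of $\cZ$ with a semiclassical operator has the order of that operator.

Since $\gr\mathbf c$ is bounded, $\gr\cZ\Psi-\cZ\gr\Psi$ is bounded in $L^2(S)$ by $\nabla\Psi$. Since $\partial_tP$ and $P\cZ+\cZ^*P$ are bounded too, the first term of~\eqref{ident} is $\frac12\frac d{dt}a(\Psi,\Psi)+O(\cE)$.

The term in braces equals $\frac d{dt}(\vartheta,\tilde b\Psi)+(\vartheta,[\tilde b,D_t]\Psi)$. The commutator consists of operators of order $0$ applied to $\nabla\Psi^\pm$ and of an operator of order $-1$ applied to $\nabla\Psi^\tp$. It involves $\partial_tu$ and $\partial_t\chi$, but not $\partial_t\mathbf c$. Its contribution is $O(\cE)$ by~\eqref{trace}.

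The last term is $\frac12\frac d{dt}(\vartheta,A\vartheta)-\frac12\big(\vartheta,(\partial_tA+\cZ A+A\cZ^*)\vartheta\big)$. The remainder is $O(|\theta_1|_0^2+|\jD\theta_2|_0^2)$. Altogether $\frac d{dt}\cE=O(\cE)$.
\medskip

\noindent{\em Remaining cases.}
If $\ep>\ep_0$, take $\chi=0$ and replace $K$ by $K+C_1$ in $\cE$. The cross term is bounded by $|\jD^{1/2}\theta_2|_0\,a(\Psi,\Psi)^{1/2}$, and $\mathfrak a\ge h_0$. So $\cE$ is coercive for large $C_1$. The extra source term $(0,C_1\theta_2)$ is $O(\ep_0^{-1}\|V\|_0)$.

Finally, $\cE_\so$ is the same expression with $\theta_1=0$ and $\Psi=\Psi_\so$. Coercivity was proved for arbitrary $(\vartheta,\Psi)$, and~\eqref{ident} does not use the equation for $\varphi_1$ when $\theta_1=0$. Note that for $\cE_\so$ only the positivity of $\cD_{22}$ is needed.
\end{proof}

\begin{Lemma}\label{L.A}
\begin{enumerate}
\item The operators $\cA$ and $[\mathbb D,\cA]$ are of type $1/2$.
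\item One has $\partial_j\cA=\cA'+\ep\cA''$, with $\cA'$ of type $0$ and $\cA''$ of type $1/2$.
\item The operator $\cB=(\ep\cA)^2$ satisfies $\|V_\so\|_3\lesssim\|\cB V_\so\|_0+\|V_\so\|_0$.
\end{enumerate}
\end{Lemma}
\begin{proof}
In~\eqref{defA}, the terms containing $\ell_2^*$ and $K$ are of type $1/2$, and the other two are of type $0$.

Let $d_t=\partial_t+u^+\cdot\nabla$. This operator commutes with $J_2$ and $\partial_y$, and
\[ \tfrac d{dt}a(\Psi,\Theta)=a(d_t\Psi,\Theta)+a(\Psi,d_t\Theta)+\int_S\dot P\gr\Psi\cdot\gr\Theta,\qquad[d_t,u\cdot\nabla]=\dot u\cdot\nabla . \]
Here $\dot P$ is built from $d_tP$, $P$ and $\nabla u^+$, and $\dot u=d_tu-u\cdot\nabla u^+$. Both are tame by~\eqref{slow}. Differentiate~\eqref{weakA} in time, and subtract the same identity written for $\mathbb DV_\so$. We find that $\Psi'=d_t\Psi_\so[V_\so]-\Psi_\so[\mathbb DV_\so]$ satisfies
\[ \gr\Psi'=-\cR_\so\big(\dot P\gr\Psi_\so+\tr^*(\dot u\theta)\big), \]
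and that
\begin{equation}\label{comm}
[\mathbb D,\cA]V_\so=\Big(\dv\big(\dot u\theta+\ell_2^*(\dot P\gr\Psi_\so+P\gr\Psi')\big),\ \dot u\cdot\nabla\Psi_\so^-+u\cdot\nabla\Psi'^-+\dot K\theta\Big).
\end{equation}
The operator $\dot K=[d_t,K]-K\circ(\dv u^+)$ is a polynomial of degree two in $\ep\nabla$ with tame coefficients. This proves the first item.

Formula~\eqref{comm} also holds for $\partial_j\cA$, with $\dot P=\partial_jP$, $\dot u=\partial_ju$ and $\dot K=\partial_jK$. The coefficients of $\partial_jK$, as a polynomial in $\ep\nabla$, are $O(\mu)$. In the term containing $\ell_2^*$, we use~\eqref{dP}. The part $\ep P'$ goes into $\ep\cA''$. The maps $V_\so\mapsto P''\gr\Psi_\so$ and $V_\so\mapsto\tr^*(\dot u\theta)$ have order $-1/2$, the first one by Lemma~\ref{L.ell}. They give terms of type $0$. This proves the second item.

For the third item, it suffices by interpolation to prove, for $n\in\{0,3/2\}$,
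\begin{equation}\label{elliptic}
\|V_\so\|_{n+3/2}\lesssim\ep\|\cA V_\so\|_n+\|V_\so\|_{n+1}.
\end{equation}
The bound on $\theta$ follows from the second component of~\eqref{defA} and the ellipticity of $K$. For $\varphi$, let $E=\jD^{n+3/2}-1$, whose symbol is $O(\ep|\xi|\langle\ep\xi\rangle^{n+1/2})$. Take $\Theta=E^2\Psi_\so$ in~\eqref{weakA}, and let $y_0=\|E\gr\Psi_\so\|_{L^2(S)}$. Commuting $E$ with $P$ gives $a(\Psi_\so,\Theta)\ge c_0y_0^2-Cy_0\|V_\so\|_{n+1}$ with $c_0>0$. By~\eqref{trace},
\[ |(\theta,u\cdot\nabla\Theta^-)|\lesssim y_0\|V_\so\|_{n+1},\qquad|((\cA V_\so)_1,E^2\varphi)|\lesssim y_0\,\ep\|\cA V_\so\|_n . \]
This bounds $y_0$, hence $|\jD^{-1/2}E\nabla\varphi|_0$, and~\eqref{elliptic} follows.
\end{proof}

\subsection{Higher-order estimates}\label{S.high}

\begin{Proposition}\label{P.lin}
If $U\in C^1([0,T];H^\infty)$, $f\in C([0,T];H^\infty)$ and $V(0)\in H^\infty$, then $(\partial_t+\cM)V=f$ has a unique solution in $C^1([0,T];H^\infty)$. For all $s$,
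\[ |V(t)|_s\le C\Big(|V(0)|_{s+r}+\cN_{s+r}(U)|V(0)|_r+\int_0^t\big(|f|_{s+r}+\cN_{s+r}(U)|f|_r\big)dt'\Big), \]
with $C=C(s,M,h_0,T_*)$. The estimate also holds for $U$ and $V$ of sufficiently high finite regularity. The same is true of the linearized rigid-lid system under {\rm(H$_R$)}.
\end{Proposition}
\begin{proof}
{\em Change of unknowns.}
We replace $\varphi_1$ by the variable $\varphi_0$ of~\eqref{split2}, and write $V=(V_\fa,V_\so)$ with $V_\fa=(\theta_1,\varphi_0)$. The map $\mathcal T:V_\so\mapsto\Psi_\so^\tp$ has any negative order by Lemma~\ref{L.ell}, and $\partial_t\mathcal T$ has order $0$ by~\eqref{dR} and~\eqref{slow}. Lemma~\ref{L.energy} thus applies in the new unknowns, and we keep the names $\cE$ and $f$. Testing~\eqref{lin} with the two liftings gives, up to the source terms,
\begin{equation}\label{diag}
\left\{\begin{array}{l}
\partial_t\theta_1+\dv(u^\tp\theta_1)+\vr^{-1}\dv\cG\nabla\varphi_0=0,\\[2pt]
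(\partial_t+u^\tp\cdot\nabla)(\varphi_0+\mathcal TV_\so)+\gamma\vr^{-1}\mathfrak a\theta_1=0,\\[2pt]
(\mathbb D+\cA)V_\so+\mathcal CV_\fa+(0,\mu\mathfrak b\theta_2)=0 .
\end{array}\right.
\end{equation}
The operator $\mathcal CV_\fa=(\dv\ell_2^*P\gr\Psi_\fa,\ u\cdot\nabla\Psi_\fa^-)$ involves $\Psi_\fa$ only in $\{y\le0\}$. By Lemma~\ref{L.ell} it is of type $-2$. We use the third line to eliminate $\partial_tV_\so$ from the second. Since $\cG=\cG_0+\vr\,\cG_1$ and $\vr^{-1}(\gamma\mathfrak a-1)$ is tame, we obtain
\begin{equation}\label{diag2}
\partial_tV+\vr^{-1}LV+\cM_0V+(0,\cA V_\so)=f,\qquad\cM_0\text{ of type }0 .
\end{equation}

\noindent{\em Weights.}
Fix $n=3j-1$, with $j\ge1$ an integer. Define $\lambda\ge1$ by $\lambda^{n+3}=1+\cN_{s_0+n+3}(U)$. By interpolation, $\cN_{s_0+l}(U)\lesssim\lambda^l$ for $0\le l\le n+3$. Let
\[ R=\max(\lambda,\ep^{-1}),\qquad\Lambda=(\lambda^2-\Delta)^{1/2},\qquad\Lambda_R=(R^2-\Delta)^{1/2},\qquad Q=\mathbf 1_{|D|>R},\qquad Q_0=\Id-Q . \]
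We shall use finitely many operators, in a list independent of $n$. If $s_0$ exceeds all their losses, Leibniz' rule gives, for any of them of order $n'$,
\begin{equation}\label{weights}
\|\Lambda^lTV\|_0\lesssim\|\Lambda^lV\|_{n'},\qquad\|\Lambda_R^lTV\|_0\lesssim\|\Lambda_R^lV\|_{n'},\qquad l=0,\dots,n+3 .
\end{equation}
Here and below, constants do not depend on $\lambda$. We shall control
\[ \mathcal X=\|\Lambda^nV\|_0+\lambda^{n+3}\|V\|_0+\ep\|\Lambda^nQV_\so\|_1 . \]
Distinguishing the cases $R=\ep^{-1}$ and $R=\lambda$, we see that
\begin{equation}\label{low}
\|\Lambda^nQ_0V_\so\|_3+(\ep R)^3R^n\|QV_\so\|_0\lesssim\mathcal X,\qquad\text{whence}\qquad\ep\|\Lambda^nV_\so\|_1\lesssim\mathcal X .
\end{equation}

\noindent{\em Horizontal derivatives.}
Apply $\lambda^{n-|\alpha|}\partial^\alpha$ to~\eqref{diag2}, for $|\alpha|\le n$. There is no commutator with $L$. By the second item of Lemma~\ref{L.A}, the other commutators are bounded for $\|\cdot\|_0$ by
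\begin{equation}\label{flat}
C\big(\|\Lambda^nV\|_0+\ep\|\Lambda^nV_\so\|_{1/2}\big)\lesssim\mathcal X .
\end{equation}

\noindent{\em High frequencies of the interface.}
By~\eqref{diag}, $(\mathbb D+\cA)QV_\so=Qg_1+Q_0g_2$, where
\[ g_1=f_\so-\mathcal CV_\fa-(0,\mu\mathfrak b\theta_2)-(\mathcal L+\cA)Q_0V_\so,\qquad g_2=(\mathcal L+\cA)QV_\so . \]
The operator $\ep(\mathcal L+\cA)$ has order $3/2$, and $\ep\mathcal C$ has order $-1$. By~\eqref{weights} and~\eqref{low},
\begin{equation}\label{source}
\begin{aligned}
\ep^2\|\Lambda_R^{n+1}Qg_1\|_0&\lesssim\ep\|\Lambda^ng_1\|_1\lesssim\|\Lambda^nf\|_1+\mathcal X,\\
\ep^2\|\Lambda_R^{n+1}Q_0g_2\|_0&\lesssim(\ep R)^{5/2}R^n\|\ep g_2\|_{-3/2}\lesssim(\ep R)^{5/2}R^n\|QV_\so\|_0\lesssim\mathcal X .
\end{aligned}
\end{equation}

We claim that, for any interface pair $Y$,
\begin{equation}\label{equiv}
\sum_{i=0}^j(\ep R)^{3(j-i)}\|\cB^iY\|_0\approx\|(\ep\Lambda_R)^{3j}Y\|_0 .
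\end{equation}
The upper bound follows from~\eqref{weights}, because $\jD\le\ep\Lambda_R$. For the lower bound, apply the third item of Lemma~\ref{L.A} to $(\ep\partial)^\alpha Y$ with $|\alpha|=l\le3j-3$. The commutator with $\cB$ is $O(\ep R\|(\ep\Lambda_R)^{l+2}Y\|_0)$, and interpolation gives
\[ \|(\ep\Lambda_R)^{l+3}Y\|_0\lesssim\|(\ep\Lambda_R)^l\cB Y\|_0+(\ep R)^3\|(\ep\Lambda_R)^lY\|_0 . \]
Iterating this inequality proves~\eqref{equiv}.

Since $\cB$ commutes with $\cA$,
\begin{equation}\label{power}
(\mathbb D+\cA)\cB^iQV_\so=\cB^i(Qg_1+Q_0g_2)+\sum_{l=0}^{i-1}\cB^l[\mathbb D,\cB]\cB^{i-1-l}QV_\so .
\end{equation}
By Lemma~\ref{L.A}, $[\mathbb D,\cB]$ has order $3$. Moreover $\ep^{1-n}\|(\ep\Lambda_R)^{3j}QV_\so\|_0\approx\ep\|\Lambda^nQV_\so\|_1$. By~\eqref{weights} and~\eqref{source}, the right-hand side of~\eqref{power}, multiplied by $\ep^{1-n}(\ep R)^{3(j-i)}$, is therefore $O(\mathcal X+\|\Lambda^nf\|_1)$.
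\medskip

\noindent{\em Conclusion.}
Let
\[ \mathcal F=\sum_{|\alpha|\le n}\lambda^{2(n-|\alpha|)}\cE(\partial^\alpha V)+\lambda^{2n+6}\cE(V)+\ep^{2-2n}\sum_{i=0}^j(\ep R)^{6(j-i)}\cE_\so(\cB^iQV_\so). \]
By~\eqref{equiv}, $\mathcal F\approx\mathcal X^2$. By Lemma~\ref{L.energy}, \eqref{flat} and~\eqref{power},
\[ \frac d{dt}\mathcal F\lesssim\mathcal F+\mathcal F^{1/2}\big(\|\Lambda^nf\|_1+\lambda^{n+3}\|f\|_0\big). \]
Gronwall's lemma, with $s+1\le n\le s+3$, gives the stated estimate.

For existence, fix $\mu$ and $\gamma$, and add $\nu\Delta^2V$ to the left-hand side of~\eqref{diag2}. The other terms lose at most three derivatives, so this parabolic system is solvable in $H^\infty$. Let $\mathcal F(\cdot,\cdot)$ be the polar form of $\mathcal F$. As $U$ is smooth, all $x$-derivatives of this form are bounded by multiples of $\mathcal F$. Integration by parts and interpolation then give $\mathcal F(\Delta^2V,V)\ge-C'\mathcal F(V)$, with $C'$ independent of $\nu$. The bounds thus pass to the limit $\nu\to0$, for every $n$. Uniqueness follows from Lemma~\ref{L.energy}.

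For the rigid-lid system, the linearization is the third line of~\eqref{diag} with $V_\fa=0$. The proof is the same, with $\cE_\so$ in place of $\cE$.
\end{proof}

\subsection{Completion of the proof}
Proposition~\ref{P.main} is deduced from Proposition~\ref{P.lin} in Appendix~\ref{S.app}. Apply its second item to the three approximate solutions of Lemma~\ref{L.app}, and return to the variables $\bU$. This gives the existence part of Theorem~\ref{T.life}, then Theorem~\ref{T.SV}, and then, since $m=\cG v$, the first item of Theorem~\ref{T.RL}. The rigid-lid case of Theorem~\ref{T.life} is obtained in the same way with $L=0$. Uniqueness follows from the first item of Proposition~\ref{P.main}.\qed

\section{Ill-prepared data and sharpness of the criterion}\label{S.further}

\subsection{The case of ill-prepared initial data}
We prove the second item of Theorem~\ref{T.RL}. The point is that, to leading order, the barotropic mode acts linearly on the interface, so that its effect averages out. We may assume that $e$ is small, since both solutions are bounded. By Theorem~\ref{T.life}, $U$ is bounded in as high a norm as needed.
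\medskip

\noindent{\em Action of the fast mode.}
Replacing $(\eta_1,\gamma)$ by $(0,1)$ in $F_\so$ changes it by $O(\vr)$. At these values, $\Psi_\fa$ is smooth across the interface, and its velocity field is
\[ u_b=\frac{\cosh(\ep|D|(z+1/\delta))}{\cosh(\ep H|D|)}\,v,\qquad w_b=-\int_{-1/\delta}^z\dv u_b\,dz' . \]
The terms quadratic in $(u_b,w_b)$ cancel in $N^--N^+$. The linear terms add up to $u_b\cdot v_2$, because $w^--w^+=u\cdot\nabla\zeta_2$ and $v_2=u+\mu(w^--w^+)\nabla\zeta_2$. Hence
\[ F_\so(U)=F_\so(0,0,\zeta_2,v_2)+\mathcal Kv+O(\vr),\qquad\mathcal Kv=\big(u_b\cdot\nabla\zeta_2-w_b,\ \nabla(u_b\cdot v_2)\big), \]
with $u_b,w_b$ evaluated at $z=\zeta_2$.

Let $[v]_s=|v|_{L^\infty}+|\nabla v|_s$. The Sobolev norms of $u_b-v$ and $w_b$ are controlled by those of $\nabla v$, and $\partial_t(\zeta_2,v_2)$ is bounded. So, for any gradient field $v'$,
\begin{equation}\label{K}
|\mathcal Kv'|_s+|(\partial_t\mathcal K)v'|_s\lesssim[v']_{s+r}.
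\end{equation}

\noindent{\em Averaging.}
Let $E=\vr\,\mathbf 1_{|D|>\vr}\nabla\Delta^{-1}\cG_0^{-1}$. The Cauchy--Schwarz inequality in Fourier variables gives
\[ [Ef]_s\lesssim\tau_d|f|_{s+r},\qquad[\mathbf 1_{|D|\le\vr}v]_s\lesssim\tau_d|v|_0 . \]
By the first equation of~\eqref{FS}, $-\partial_tE\zeta_1=\mathbf 1_{|D|>\vr}v+E\dv\cG_1v$. The right-hand side equals $v+O(\tau_d)$ for $[\cdot]_s$. By~\eqref{K}, the curve
\[ \widetilde W=(\zeta_2,v_2)-\mathcal KE\zeta_1 \]
is $O(\tau_d)$-close to $(\zeta_2,v_2)$ and solves~\eqref{RL} up to $O(\tau_d)$. The given solution $W$ solves~\eqref{RL} up to $O(e)$, by Lemma~\ref{L.app}. The first item of Proposition~\ref{P.main}, for the rigid-lid system, gives $|\widetilde W-W|_s\lesssim e+\tau_d$.\qed

\subsection{Discussion of the stability criterion}\label{S.sharp}
Consider the parallel flow with constant depths $h_1,h_2$ and velocities $u_1$, $u_2=u_1+u$, with $u\ne0$. Let $\xi=ku/|u|$, and look for solutions of~\eqref{lin} proportional to
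\[ \exp\Big(\frac i\ep\big(\xi\cdot x-\xi\cdot(u_1+cu)\,t\big)\Big). \]
The potentials are combinations of $\cosh(kz)$ and $\sinh(kz)$, determined by the kinematic conditions. The two dynamic conditions then reduce to $\cD\,(\theta_1,\theta_2)^\top=0$. Let $\lambda(c,k)$ be the smallest eigenvalue of $\cD$, and $\lambda_*(k)=\max_{c\in\RR}\lambda(c,k)$. By~\eqref{defD} the maximum is attained in $[0,1]$, so~\eqref{KH} says that $\lambda_*\ge h_0$.

\begin{Proposition}\label{P.sharp}
If $\lambda_*(k)<0$ for some $k$, then the parallel flow has plane wave perturbations which grow like $\exp(c_1t/\sqrt\mu)$, with $c_1>0$ independent of $\mu$.
\end{Proposition}
\begin{proof}
The function $\lambda_*$ is continuous, and positive for large $k$. Let $k_*=\sup\{k:\lambda_*(k)<0\}>0$, and let $c_*$ be such that $\lambda(c_*,k_*)=\lambda_*(k_*)=0$. The matrix $\cD$ never vanishes, since $\cD_{12}\ne0$ if $c\ne0$ and $\cD_{11}=\gamma$ if $c=0$. So $0$ is a simple eigenvalue, and $\lambda$ extends analytically near $(c_*,k_*)$. At this point $\partial_c\lambda=0$. Also $\partial_c^2\lambda<0$, because $\partial_c^2\cD$ is negative definite and $\lambda$ is the lowest eigenvalue. By Rouch\'e's theorem, $\lambda(\cdot,k)$ has two zeros near $c_*$ for $k$ near $k_*$. When $\lambda_*(k)<0$ they are not real, hence complex conjugate. One of them gives the growth rate $k|u||\operatorname{Im}c|/\ep$.
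\end{proof}

Thus, apart from the borderline case $\min\lambda_*=0$, no weaker pointwise condition gives linear estimates which are uniform in $\mu$. We do not prove a corresponding nonlinear instability. Note finally that $\tanh(hk)\ge hk/(1+h^2k^2/3)$. If $3\sigma\ge g\max(h_1,h_2)^2$, Kelvin's criterion therefore reduces to its value at $k=0$, namely $g-\gamma|u|^2/(h_1+\gamma h_2)\ge h_0$. For $d=1$ this is the hyperbolicity condition of the rigid-lid Saint-Venant system, and Theorem~\ref{T.RL} then covers its whole hyperbolic domain.

\appendix
\section{Proof of Proposition~\ref{P.main}}\label{S.app}

\noindent{\em First item.}
Let $\dot U=U_2-U_1$, and let $e$ be the quantity in parentheses in the statement. The singular term of~\eqref{FS} is linear. Hence $d\!\Res(U_1)\dot U=\Res U_2-\Res U_1$, up to a tame quadratic remainder in $\dot U$. By~\eqref{conj}, Proposition~\ref{P.lin} and interpolation,
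\[ |\dot U(t)|_s\lesssim e+\int_0^t|\dot U|_{s+r}^2\,dt'\lesssim e+\int_0^t|\dot U|_s|\dot U|_{s+2r}\,dt'\lesssim e+\int_0^t|\dot U|_s\,dt' . \]
Gronwall's lemma concludes.
\medskip

\noindent{\em Second item.}
We use Newton's method with an approximate inverse~\cite{Zehnder}, in norms adapted to $L$ as in~\cite{AL}. Set $\mathsf e_l(U)=|U(0)-U^\ini|_l+\sup|\Res U|_l$. Consider curves $U\in C^1([0,T];H^\infty)$ for which $\cN_{2r}(U-\Uapp)$ is so small that (H) holds with $h_0/2$. For such a curve, let $V$ solve
\[ (\partial_t+\cM)V=-\Gamma\Res U,\qquad V(0)=\Gamma\,(U^\ini-U(0)), \]
and let $\dot U=\Gamma^{-1}V$. By~\eqref{conj},
\[ d\!\Res(U)\dot U=-\Res U-\Gamma^{-1}d\Gamma[\Res U]\dot U . \]
This identity also bounds $\partial_t\dot U+\vr^{-1}L\dot U$. The cutoffs $S_N=\mathbf 1_{|D|\le N}$ commute with $L$. By Proposition~\ref{P.lin} and Taylor's formula, we can therefore fix $r$ so large that, for any $l\ge2r$ with $8l+r\le s'$,
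\begin{gather}
\cN_0(\dot U)\le C\mathsf e_r(U),\qquad\cN_{8l}(\dot U)+\mathsf e_{8l}(U)\le C\big(1+\cN_{8l+r}(U)\big),\label{NM1}\\
\mathsf e_r(U+S_N\dot U)\le C\cN_{2r}\big((\Id-S_N)\dot U\big)+C\big(\cN_{2r}(\dot U)+\mathsf e_{2r}(U)\big)^2 .\label{NM2}
\end{gather}
Let $U_0=\Uapp$, $N_{i+1}=N_i^{3/2}$ and $U_{i+1}=U_i+S_{N_i}\dot U_i$. We prove by induction that
\begin{equation}\label{NM3}
\mathsf e_r(U_i)\le N_i^{-5r},\qquad1+\cN_{8l+r}(U_i)\le N_i^{3r}.
\end{equation}
This holds for $i=0$ if $N_0$ is large and $e_0=N_0^{-5r}$. Assume it up to the index $i$. Interpolating between the two bounds in~\eqref{NM1},
\[ \cN_l(\dot U_i)+\mathsf e_l(U_i)\le C\big(N_i^{-5r}\big)^{7/8}\big(N_i^{3r}\big)^{1/8}=CN_i^{-4r}. \]
The sum of these terms is small when $N_0$ is large, so $U_{i+1}$ stays in the required neighbourhood of $\Uapp$. By~\eqref{NM1} and~\eqref{NM2},
\[ \mathsf e_r(U_{i+1})\le CN_i^{2r-8l}N_i^{3r}+CN_i^{-8r}\le N_{i+1}^{-5r},\qquad1+\cN_{8l+r}(U_{i+1})\le CN_i^{4r}\le N_{i+1}^{3r}, \]
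provided that $N_0$ is large. This proves~\eqref{NM3}.

Hence $U_i$ converges for $\cN_l$ to a solution $U$ with datum $U^\ini$, and $\cN_l(U-\Uapp)\le1$. We choose $l$ large enough for the first item to apply to $U$ and $\Uapp$, which gives the error estimate. No constant depends on $\mu$, on $\gamma$ or on $T\le T_*$. The proof for~\eqref{RL} is identical.\qed

\end{document}
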